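# Spatial distribution of persistent sites in two and more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the persistent (never visited) sites of the $A+A\to\emptyset$ model are arranged on $\mathbb Z^d$, for every $d\ge2$ and every initial density. No closure approximation is made. We prove a rate equation for the probability that a finite set is persistent, with an error bound that is uniform in the positions of its points. It gives the persistence exponent $\theta=1/2$. For $d\ge3$ the empty interval distribution obeys dynamic scaling with an exponential scaling function, and the correlation length grows as $(\ln t)^{1/(d-2)}$. For $d=2$ dynamic scaling breaks down. The two-point correlation at distance $r=t^{a/2}$ is $r^{-\alpha+o(1)}$ with $\alpha=1+\frac12\ln(2/a-1)$, and we find the exact crossover to the uncorrelated regime. The empty region around a given site of the plane has radius $t^{1/(2\sqrt3)+o(1)}$.

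## I. Introduction

A site of an evolving lattice system is persistent if its state has not changed since the start. The fraction $P(t)$ of such sites often decays as $t^{-\theta}$ [1]. In the $A+A\to\emptyset$ model they are the sites that no particle has visited. On a line $\theta=3/8$ [2]. This value has been proved for the Brownian version of the model [3], and the persistence law has been related to the Painlevé VI equation [4].

Manoj and Ray [5] asked where the persistent sites lie. They studied the number $n(k,t)$, per site, of empty intervals of length $k$ between consecutive persistent sites, and the two-point correlation $C(r,t)$. In one dimension, using the Independent Interval Approximation and a scaling ansatz, they obtained

$$n(k,t)=s^{-2}f(k/s),\qquad C(r,t)=P(t)\,g(r/s),\qquad s\sim t^{1/z},\quad z=2. \tag{1}$$

At small argument $f$ and $g$ diverge with exponents $\tau=2-z\theta$ and $\alpha=z\theta$. This picture was adapted to Potts chains [6]. It was also proposed, with numerical support, for coarsening systems in any dimension $d>z\theta$ [7].

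For $A+A\to\emptyset$ in $d\ge2$, the work known to us concerns $P(t)$ alone. It has been treated by Smoluchowski theory [8] and by the renormalisation group [9,10]. These non-rigorous methods predict $\theta=1/2$ in $d=2$, and an exponent depending on the reaction rate for $d>2$. Rigorous results exist for the density and correlations of the particles themselves [11–14], and for site recurrence of coalescing walks [15].

In this paper we find the spatial distribution of persistent sites for all $d\ge2$, with proofs. The scaling relations for $\tau$ and $\alpha$ do not carry over, and we obtain the laws that replace them. Our method builds on the thinning and correlation arguments of Arratia [12] and on the effective rate equations of Refs. [13,14]. The new difficulty is that these must be controlled after conditioning on persistence, which is a rare event. In the plane, typical and mean numbers of persistent sites have different exponents. A similar effect is known for the late points of a single random walk [16], and from that work we take the idea of fixing a coarse-grained occupation time before computing moments.

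Section II gives the rate equation and applies it to empty intervals and empty regions. Section III treats two-point correlations. The supporting estimates are proved in the appendices.

## II. The Empty Interval Distribution

Each site of $\mathbb Z^d$, $d\ge2$, is initially occupied with probability $n_0\in(0,1)$, independently of the others. Time is continuous. Each particle jumps at rate one to a random neighbour, and two particles on the same site vanish at once. The occupied set is $\eta_t$ and its density is $\rho(t)$.

For a finite set $K$, let $T$ be the first time at which $K$ contains a particle. Put $A_t=\{T>t\}$ and $P_K(t)=\Pr(A_t)$, so that $P(t)=P_{\{0\}}(t)$. Constants, including those in $O(\cdot)$, $\lesssim$ and $\asymp$, may depend on $d$, $n_0$ and $|K|$. They never depend on the positions of the points of $K$.

For a single walk, let $p_t(x)$ be the transition probability and $H_K$ the hitting time of $K$. Put $G_t(x)=\int_0^tp_u(x)\,du$ and $G_t=G_t(0)$. For $d\ge3$ we write $G(x)$ and $G$ for the limits as $t\to\infty$. We use the standard facts [17] that $p_t(x)\le p_t(0)\lesssim t^{-d/2}$, that $G(x)\sim a_d|x|^{2-d}$ for $d\ge3$, and that

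$$\pi G_t(x)=\ln^+\frac{t}{\max(|x|,1)^2}+O(1)\qquad(d=2), \tag{2}$$

where $\ln^+=\max(\ln,0)$. The density satisfies [11,12]

$$\rho(t)=\frac{G_t}{2t}\,[1+o(1)]. \tag{3}$$

For $d\ge3$ the correction in Eq. (3) is $O(t^{-1/8})$ (Appendix A).

### A. Rate equation for the persistence of a set

Independent walkers of unit density reach $K$ for the first time at the rate

$$\kappa_K(t)=\frac{d}{dt}\sum_x{\Pr}_x(H_K\le t). \tag{4}$$

Appendix A shows that, for $2\le w\le t$,

$$\kappa_K(t)\asymp\frac1{G_t},\qquad \frac{\kappa_K(w)}{\kappa_K(t)}=1+O\!\left(\frac{G_t-G_w+w^{1-d/2}}{G_w}\right). \tag{5}$$

It also shows that, with relative errors $O(t^{1-d/2}/G_t)$,

$$\kappa_{\{0\}}(t)\simeq\frac1{G_t},\qquad \kappa_{\{0,x\}}(t)\simeq\frac{2}{G_t+G_t(x)}. \tag{6}$$

Define $\mathcal E(t)=(\ln t)^{-0.55}$ for $d=2$ and $\mathcal E(t)=t^{-1/8}$ for $d\ge3$. Our basic result is that *for every finite nonempty $K$ and all $2\le t_1\le t_2$,*

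$$\ln\frac{P_K(t_1)}{P_K(t_2)}=\int_{t_1}^{t_2}\rho(u)\kappa_K(u)\,du+O\!\left(\mathcal E(t_1)+\int_{t_1}^{t_2}\mathcal E(u)\frac{du}{u}\right). \tag{7}$$

The exponent $0.55$ is not optimised. What matters in Section III is that it exceeds $1/2$.

To derive Eq. (7), let $t$ be large. Put $w=t(\ln t)^{-5/9}$ for $d=2$ and $w=t^{7/8}$ for $d\ge3$, and let $q(x)=\Pr_x(w<H_K\le2w)$. We need two estimates from Appendix B. The first is that $\Pr(T\le t+w\mid A_t)\lesssim w/t$ and

$$\Pr(t+w<T\le t+2w\mid A_t)=\sum_xq(x)\Pr(x\in\eta_t\mid A_t)+O(w^2/t^2). \tag{8}$$

The second is that conditioning hardly changes the smoothed density. For any probability vector $\psi$ with $\max\psi\lesssim w^{-d/2}$,

$$\sum_x\psi(x)\Pr(x\in\eta_t\mid A_t)=\rho(t)\,[1+O(\mathcal E(t))]. \tag{9}$$

We have $\sum q=\int_w^{2w}\kappa_K\asymp w/G_w$. The Markov property at time $w$ gives $\max q\lesssim w^{-d/2}\,w/G_w$. Hence Eq. (9) applies to $\psi=q/\sum q$.

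For $u\in(t+w,t+2w]$, Eq. (5) gives $\sum q=w\kappa_K(u)[1+O(\mathcal E)]$. Eqs. (A4) and (A6) give $\rho(u)=\rho(t)[1+O(\mathcal E)]$. Since $\rho\sum q\asymp w/t\le\mathcal E(t)$, we obtain

$$\ln\frac{P_K(t+w)}{P_K(t+2w)}=[1+O(\mathcal E(t))]\int_{t+w}^{t+2w}\rho\,\kappa_K\,du .$$

Now lay such windows end to end, starting at $t_1$. The last, incomplete window contributes $O(\mathcal E(t_2))$. A bounded initial range of times contributes $O(1)$, by Eq. (B1). This proves Eq. (7).

Eqs. (3), (6) and (7) give $P(t)=t^{-1/2+o(1)}$. Thus $\theta=1/2$ for all $d\ge2$ and all $n_0$.

An initial condition for Eq. (7) comes from the independence of distant sites at early times. If the points of $K$ are at mutual distances at least $r$, with $r$ large, then (Appendix B)

$$P_K(u)=P(u)^{|K|}\,[1+O(1/r)]\qquad\text{for }u\le r^2/\ln^2r. \tag{10}$$

### B. Dynamic scaling and its breakdown

*Case* I: $d\ge3$.

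By Eq. (5), $\kappa_K(t)=\mathrm{cap}(K)+O(t^{-1/2})$, where $\mathrm{cap}(K)=\kappa_K(\infty)$ is the lattice capacity. The error in Eq. (7) is integrable, so

$$P_K(t)=b_K\,t^{-\theta_K}\,[1+O(t^{-1/8})],\qquad \theta_K=\tfrac12\,G\,\mathrm{cap}(K),\qquad b_K\asymp1. \tag{11}$$

Capacity is increasing in $K$. It is additive up to $O(1/r)$ over subsets at mutual distances at least $r$, because a walk passes from one subset to another with probability $O(1/r)$. Write $b=b_{\{0\}}$. If all points of $K$ are at least $r$ apart, Eqs. (10) and (11) at time $r$ give $b_K=b^{|K|}[1+O(r^{-1/8})]$.

*Let $\Lambda_t$ be finite sets of any shape with $|\Lambda_t|P(t)\to\zeta\in(0,\infty)$. Then the number of persistent sites in $\Lambda_t$ converges in law to a Poisson variable of mean $\zeta$.*

To prove this, write the $j$th factorial moment as the sum of $P_K(t)$ over ordered $j$-tuples of distinct sites of $\Lambda_t$. Divide each tuple into groups by linking points within distance $t^\gamma$, where $\gamma>0$ is small. Tuples without links have $P_K=P^j[1+o(1)]$, and together they contribute $\zeta^j+o(1)$.

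There are $O(|\Lambda_t|^it^{\gamma dj})$ tuples with $i<j$ groups. One group contains a pair, so Eq. (6) gives

$$2\theta_K\ge i+c-O(t^{-\gamma}),\qquad c=\min_{x\ne0}\frac{G-G(x)}{G+G(x)}>0 .$$

These tuples contribute $O(t^{\gamma dj-c/2})$, which vanishes if $\gamma<c/(2dj)$. All factorial moments therefore converge to their Poisson values.

Now define $n(k,t)$ along a lattice axis, and let $kP(t)\to\zeta$. Apply the same count to tuples containing both ends of an interval of length $k$. The ends lie in different groups, so $O(k^{i-2}t^{\gamma dj})$ tuples have $i$ groups. Hence, given that both ends are persistent, the number of persistent sites between them has the same Poisson limit. It follows that

$$n(k,t)=s^{-2}e^{-k/s}\,[1+o(1)],\qquad s=1/P(t)\sim t^{1/2}/b, \tag{12}$$

at fixed $k/s$. The first form in Eq. (1) thus holds with $f(\zeta)=e^{-\zeta}$. This means $\tau=0$, whereas $2-z\theta=1$.

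*Case* II: $d=2$.

In the plane we measure empty regions by discs. Let $N(r,t)$ be the number of persistent sites within distance $r$ of the origin. *Let $r=t^{a/2}$. If $0<a<1/\sqrt3$, then $\Pr(N=0)\to1$. If $1/\sqrt3<a<1$, then*

$$\frac{\ln N(r,t)}{\ln t}\to\frac{3a^2-1}{4a}\quad\text{in probability.} \tag{13}$$

*Consequently the distance from the origin to the nearest persistent site is $t^{1/(2\sqrt3)+o(1)}$ in probability.*

The exponent $1/(2\sqrt3)\approx0.289$ is neither the diffusive value $1/2$ nor the value $1/4$ for uncorrelated sites. The typical count (13) is smaller than the mean count $t^{a-1/2+o(1)}$ by the factor $t^{(1-a)^2/(4a)+o(1)}$.

The mechanism is as follows. At time $r^2$ the disc holds about $t^{a/2}$ persistent sites. Afterwards particles cross it one at a time, and a typical site is occupied for a total time $\bar\ell\simeq\int_{r^2}^t\rho\,du$. With the surrounding occupation time held at this value, a site survives with probability about $\exp(-\bar\ell/G_{r^2})\approx t^{-(1-a^2)/(4a)}$. Appendix C gives the proof, using the correlation function computed next.

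## III. Two-point correlations

Let $C(x,t)=P_{\{0,x\}}(t)/P(t)$ be the probability that $x\neq0$ is persistent given that the origin is, and let $r=|x|$.

*Case* I: $d\ge3$.

Eqs. (6) and (11) give, uniformly in $x$,

$$\frac{C(x,t)}{P(t)}=\frac{b_{\{0,x\}}}{b^2}\;t^{\,G(x)/[G+G(x)]}\,[1+O(t^{-1/8})]. \tag{14}$$

The prefactor tends to one as $r\to\infty$. At $r\sim\zeta(\ln t)^{1/(d-2)}$ the ratio $C/P$ therefore tends to $\exp(a_d\zeta^{2-d}/G)$. The correlation length is $(\ln t)^{1/(d-2)}$.

*Case* II: $d=2$.

Apply Eq. (7) to $\{0\}$ and to $\{0,x\}$. Start from $t_1=r^2/\ln^2r$, where Eq. (10) holds, or from $t_1=2$ if $r$ is bounded. For $t\ge t_1$, Eq. (6) gives

$$\ln\frac{C}{P}=\int_{t_1}^t\frac{2\rho(u)}{G_u}\,\frac{G_u(x)}{G_u+G_u(x)}\,du+O\!\left(\mathcal E(t_1)+\int_{t_1}^t\mathcal E(u)\frac{du}u\right). \tag{15}$$

Put $\lambda=\ln t$ and $\nu=\ln^+(t/r^2)$. By Eq. (3), $2\rho(u)/G_u\sim1/u$. By Eq. (2), the leading part of the integral, in the variable $l=\ln u$, is

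$$\int_{\lambda-\nu}^{\lambda}\frac{l-(\lambda-\nu)}{2l-(\lambda-\nu)}\,dl=\lambda\,\Psi(\nu/\lambda),\qquad \Psi(\beta)=\frac\beta2-\frac{1-\beta}4\ln\frac{1+\beta}{1-\beta}.$$

If $\nu\le\lambda/2$, then $\ln u\asymp\lambda$ throughout the integral and $\ln(t/t_1)\lesssim\nu+\ln\lambda$. The $O(1)$ terms of Eq. (2) then contribute $O((\nu+\ln\lambda)/\lambda)$. If $\nu>\lambda/2$, the leading part is of order $\lambda$ and all errors are $o(\lambda)$. If $t<t_1$, Eq. (10) applies directly. Hence, *uniformly in $x$ as $t\to\infty$,*

$$\ln\frac{C(x,t)}{P(t)}=[1+o(1)]\,\lambda\,\Psi(\nu/\lambda)+O\big((\nu+\ln\lambda)\,\lambda^{-0.55}\big). \tag{16}$$

For $r=t^{a/2}$ with $0<a\le1$, this gives

$$C(x,t)=r^{-\alpha(a)+o(1)},\qquad \alpha(a)=1+\frac12\ln\frac{2-a}{a}. \tag{17}$$

The relation $\alpha=z\theta=1$ holds only at $a=1$. The exponent increases without bound as $a$ decreases, so no single fractal dimension describes the correlations.

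We have $\Psi(\beta)\le\beta^2/2$ on $[0,1]$, and $\Psi(\beta)\sim\beta^2/2$ as $\beta\to0$. The error term in Eq. (16) vanishes when $\nu=O(\sqrt\lambda)$. This yields the exact crossover function: for fixed $\zeta\ge0$,

$$\frac{C(x,t)}{P(t)}\to e^{\zeta^2/2}\qquad\text{at}\quad r\sim\sqrt t\,\exp\!\left(-\tfrac12\zeta\sqrt{\ln t}\right). \tag{18}$$

By Eq. (16), $C/P$ stays bounded only when $\nu=O(\sqrt\lambda)$. In that range, multiplying $r$ by a constant does not change the limit. So no choice of $s(t)$ gives the second form in Eq. (1) with a nonconstant $g$.

## IV. Conclusion

For $d\ge2$, a finite persistent set is destroyed at a rate asymptotically equal to the particle density times the hitting rate $\kappa_K$. We have proved this uniformly in the geometry of the set and for every initial density.

For $d\ge3$ the consequences are power laws with exponents fixed by capacity, Poisson statistics and exponentially distributed empty intervals. For $d=2$ they are a continuum of correlation exponents and the crossover function (18). Empty regions in the plane grow with the exponent $1/(2\sqrt3)$.

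The method needs many particles per diffusive volume, so it does not apply to $d=1$. In $d=2$ our error bound is too weak to confirm the logarithmic prefactor of $P(t)$ predicted in Refs. [9,10].

## Appendix A

**Hitting rates.** Let $R(t)$ be the mean range of a walk, that is, the mean number of sites visited by time $t$. The strong Markov property gives

$${\Pr}_x(H_{\{0\}}\le t)\le G_{2t}(x)/G_t,\qquad R(t)\le2t/G_t. \tag{A1}$$

It also bounds the second moment of the range by $2R(t)^2$.

For $y\in K$ put $e_t(y)=(2d)^{-1}\sum_{y'\sim y}\Pr_{y'}(H_K>t)$, which decreases in $t$. Reversibility gives $\kappa_K(t)=\sum_{y\in K}e_t(y)$. For a walk $X$ started at $x\in K$, decomposing at the last exit from $K$ gives

$${\Pr}_x(X_t\notin K)=\sum_{y\in K}\int_0^tp_u(x-y)\,e_{t-u}(y)\,du .$$

Hence $\sum_yG_t(x-y)e_t(y)\le1$. In the same identity at time $2t$, the part $u>t$ is at most $p_t(0)|K|R(t)$. Therefore

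$$\sum_{y\in K}G_t(x-y)\,e_t(y)=1+O(t^{1-d/2}/G_t),\qquad x\in K. \tag{A2}$$

This gives Eq. (6) and the first part of Eq. (5). For the second part, evaluate $\sum_{x,y}e_w(x)G_t(x-y)e_t(y)$ by Eq. (A2), once at time $t$ and once at time $w$, using $0\le G_t(x)-G_w(x)\le G_t-G_w$.

**Two constructions.** In the *walk construction*, each particle present at a given time receives an independent walk and follows it until it is annihilated. Within a time $w$, the mean number of chains of $j$ encounters leading backwards from a given walk through distinct walks is at most $(2w)^j/j!$. So each particle's fate depends on finitely many walks.

Deleting one particle, with the other walks fixed, changes every later configuration at exactly one site. Indeed, a collision can only pass the discrepancy on to the collision partner.

In the *arrow construction*, each directed edge carries Poisson arrows of rate $1/(2d)$. Paths that follow the arrows are coalescing walks. A site belongs to $\eta_t$ when an odd number of the paths from $\eta_0$ end there.

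Let $\xi^S_{u,t}$ be the set of positions at time $t$ of the paths started from $S$ at time $u$. We omit $S$ when $S=\mathbb Z^d$. Then $\eta_t\subset\xi_{u,t}$, and $\xi_{u,t}$ is independent of the history up to time $u$.

**Negative association.** Let $S$ contain sites independently of each other and of the arrows. Then increasing functions of $\xi^S_{u,t}\cap U_1$ and of $\xi^S_{u,t}\cap U_2$ have nonpositive covariance, for disjoint finite sets $U_1,U_2$. Inequalities of this kind are due to Refs. [12,13]. We include a short proof.

Run time backwards from $t$. Label a site by the endpoint of its path whenever this lies in $U_i$. This defines two labellings, $i=1,2$, with disjoint finite supports, and each is a Markov chain. The average over $S$ factorises. It leaves one function of each labelling, which increases when an unlabelled site acquires a label.

The semigroups preserve this monotonicity. The covariance is the time integral of the mean sum, over moves, of the rate times the product of the increments of the two evolved functions. A move that changes both labellings transfers a site from one support to the other. The two increments then have opposite signs, which proves the claim.

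It follows that joint occupation probabilities of $\xi=\xi^S_{u,t}$ are at most the products of the marginals, and that the usual Chernoff bound holds. Write $\psi(U)=\sum_{x\in U}\psi(x)$. If $\psi\ge0$, $\mathbb E\psi(\xi)\le\mu$ and $0<\delta\le1$, then

$$\Pr\big(|\psi(\xi)-\mathbb E\psi(\xi)|>\delta\mu\big)\le2\exp\!\left(-\frac{\delta^2\mu}{3\max\psi}\right). \tag{A3}$$

The same bound holds after thinning $\xi$ with independent fair coins.

**Densities.** Let $\bar\rho(t)$ be the density of $\xi_{0,t}$. The theorem of Bramson and Griffeath [11] states that $\bar\rho(t)\sim G_t/t$ for $d\ge2$.

When $j$ particles merge, $j-1$ are lost, and $\binom j2-\binom j3\le j-1\le\binom j2$. Two particles at separation $y$ merge within time $w$ with probability $Q(y)=\Pr_y(H_{\{0\}}\le2w)$. Negative association therefore gives

$$0\le\bar\rho(t)-\bar\rho(t+w)\le\tfrac12\bar\rho(t)^2R(2w). \tag{A4}$$

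Let $m_t$ be the number of paths from time $0$ that are at the origin at time $t$. Given $M\ge1$, choose $w$ with $\bar\rho(w)=1/(2M)$. A set of at most $M$ sites misses $\xi_{0,w}$ with probability at least $1/2$. Apply this to the sites at time $w$ whose paths end at the origin at time $t+w$. It gives $\frac12\Pr(1\le m_t\le M)\le\bar\rho(t)-\bar\rho(t+w)$. Since $R(2w)\lesssim1/\bar\rho(w)$,

$$\Pr(1\le m_t\le M)\lesssim M\bar\rho(t)^2. \tag{A5}$$

In particular,

$$\rho(t)=\tfrac12\,\mathbb E\big[1-(1-2n_0)^{m_t}\big]=\tfrac12\bar\rho(t)+O(\bar\rho(t)^2). \tag{A6}$$

Now let $d\ge3$ and $w=t^{7/8}$. By the second moment bound for the range, triples contribute $O(\bar\rho^3w^2)$ to the loss in Eq. (A4). The deficits $\bar\rho^2-\Pr(0,y\in\xi_{0,t})$, $y\ne0$, are nonnegative. Their sum is at most $\bar\rho$, because the particle number in a large box has nonnegative variance.

Using $Q(y)\lesssim|y|^{2-d}$ and splitting at $|y|=t^{1/4}$, we find that the deficits reduce the pair term by $O(\bar\rho^2t^{1/2}+\bar\rho\,t^{-1/4})$. Also $R(2w)=(2w/G)[1+O(w^{-1/2})]$, by Eq. (6). Thus

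$$\frac1{\bar\rho(t+w)}-\frac1{\bar\rho(t)}=\frac wG\,[1+O(t^{-1/8})].$$

Summation over successive windows gives the error stated after Eq. (3).

**Locality.** Consider the event that some path from time $0$ visits, before time $u$, both a finite set $U$ and a site farther than $l$ from $U$. Summing over starting points bounds its probability by

$$|U|\,\mathbb E[\text{range};\ \text{diameter}>l]\lesssim|U|(1+u)\,e^{-c\min(l^2/u,\;l)}. \tag{A7}$$

## Appendix B

This appendix proves Eqs. (8)–(10). We write $\Pr_u$, $\mathbb E_u$ and $\mathrm{Cov}_u$ for quantities conditioned on $A_u$.

**1. A lower bound.** We first show that

$$P_K(2t)\gtrsim P_K(t),\qquad\text{and hence}\qquad P_K(t)\gtrsim t^{-c'}\quad(t\ge1). \tag{B1}$$

Let $q(x)=\Pr_x(H_K\le t)$. By Eq. (A1), $\bar\rho(t/2)\sum q\le M-1$ for some constant $M$, and

$$\bar\rho(t/2)\sum q^2\lesssim\frac1{tG_t}\int_0^{2t}\!\!\int_0^{2t}p_{u+v}(0)\,du\,dv\to0 .$$

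By the Markov and Chebyshev inequalities, with probability $1-o(1)$ we have $q\le1/2$ on $\xi_{t/2,t}$ and $q(\xi_{t/2,t})\le M$. This event is independent of $A_{t/2}$. When it and $A_t$ both occur, the walk construction shows that $K$ survives until $2t$ with probability at least $\prod_{x\in\eta_t}(1-q(x))\ge e^{-2M}$. So, with $2c_0=e^{-2M}$ and for any initial law,

$$\Pr(A_{2t})\ge2c_0\big[\Pr(A_t)-o(1)\Pr(A_{t/2})\big].$$

Fix $t_0$ beyond which this $o(1)$ is at most $c_0/4$. If $\Pr(A_t\mid A_{t/2})\ge c_0/2$ at some $t\ge t_0$, the same ratio is at least $c_0$ at $2t,4t,\dots$.

First empty a neighbourhood of $K$ of fixed radius, so large that $K$ then survives until $t_0$ with probability at least $1/2$. This costs a constant factor, so $P_K(2^jt_0)\ge c_1c_0^{\,j}$. For the original initial law, the ratios at $2t_0,\dots,2^jt_0$ therefore cannot all be below $c_0/2$ once $2^{-j}\le c_1$. All later ratios are then at least $c_0$. This proves Eq. (B1).

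By Eq. (A7), the persistence of a site up to time $r^2/\ln^2r$ is determined by the initial state and arrows within distance $r/3$, except with probability $O(e^{-c\ln^2r})$. Together with Eq. (B1) this proves Eq. (10).

Since $\eta_t\subset\xi_{t/2,t}$, Eq. (B1) also gives, for $u\le t$ and distinct sites,

$${\Pr}_u(x_1,\dots,x_j\in\eta_t)\lesssim\rho(t)^j\qquad(j\le4). \tag{B2}$$

**2. A short time window.** Let $\sqrt u\le w\le u$, and let $I\subset(0,w]$ be an interval. Use the walk construction from time $u$. Let $J$ count the particles of $\eta_u$ whose walks first hit $K$ during $u+I$, and let $Z$ be the indicator of $T\in u+I$.

On $A_u$ we have $Z\le J$. Both $J-Z$ and $J(J-1)$ are at most the number of ordered pairs of particles with the following property: within time $w$, the first walk hits $K$, and the second hits $K$ or meets the first.

Summed over both starting points, the indicator of this property is bounded by a constant times a sum of products of two ranges. Its mean is $O(R(2w)^2)$. By Eq. (B2),

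$$\mathbb E_uJ\lesssim w/u,\qquad \mathbb E_u(J-Z)+\mathbb E_uJ(J-1)\lesssim w^2/u^2. \tag{B3}$$

This proves Eq. (8) and the bound preceding it.

**3. Eq. (9) for $d\ge3$.** Mark each site independently with probability $2\min(n_0,1-n_0)$, and decide the initial state of each marked site by a fair coin. Leave the unmarked sites empty if $n_0\le1/2$, and occupied otherwise. This produces the correct initial law.

Let $S$ be the set of marked sites in a fixed region. Put $\xi^-=\xi^S_{0,t}$, and $\xi^+=\xi_{t_*,t}$ for some $t_*<t$. Given the arrows, the marks and the coins outside $S$, the set $\eta_t\cap\xi^-$ is a fair thinning of $\xi^-$. The reason is that different sites of $\xi^-$ collect disjoint, nonempty sets of the remaining coins. Moreover,

$$0\le\psi(\eta_t)-\psi(\eta_t\cap\xi^-)\le\psi(\xi^+)-\psi(\xi^-). \tag{B4}$$

For a probability vector $\psi$, put $F=\psi(\eta_t)/\rho(t)-1$. If $\max\psi\le\rho(t)$, Eq. (B2) gives $\mathbb E_uF^4\lesssim1$ for $u\le t$.

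For $d\ge3$, let $S$ contain all marked sites and take $t_*=0$. By Eqs. (A5) and (A6), both $\xi^\pm$ have density $2\rho[1+O(1/t)]$. Here $\max\psi\lesssim t^{-21/16}$, so Eqs. (A3) and (B4) give

$$\Pr(|F|>t^{-1/8})\lesssim\exp(-ct^{1/16}).$$

By Eq. (B1) this remains true, with a smaller $c$, given $A_t$. Hence $\mathbb E_tF=O(t^{-1/8})$, which is Eq. (9).

**4. Loss of memory for $d=2$.** Put $\lambda=\ln t$ and $t_*=t\lambda^{-5}$. Let $V$ and $V'$ be the sets of sites within distance $\lambda\sqrt{t_*}$ and $2\lambda\sqrt{t_*}$ of $K$. Let $S$ be the set of marked sites outside $V'$.

We have $|V'|\asymp t\lambda^{-3}$. If more than $2|V'|$ paths from time $0$ end at a site, one of them starts in $S$, except with probability $e^{-c|V'|}$. Eqs. (A4)–(A6) therefore give $\Pr(x\in\xi^\pm)=2\rho(t)[1+O(\lambda^{-2})]$ for every $x$.

Let $B$ be an event determined by the history of $\eta$ on $K$ up to time $t_*$, whose probability is at least a fixed negative power of $t$. By Eq. (A7), the following two statements hold outside an event of probability $O(e^{-c\lambda^2})$:

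- $B$ coincides with an event determined by the initial state in $V$ and the arrows leaving sites of $V$ before $t_*$.
- $\xi^-$ is unchanged when those arrows are deleted.

So conditioning on $B$ changes the law of $(\xi^-,\xi^+,\eta_t\cap\xi^-)$ by $O(e^{-c\lambda^2})$ in total variation. By Eq. (B4),

$$\Pr(x\in\eta_t\mid B)=\rho(t)\,[1+O(\lambda^{-2})]. \tag{B5}$$

Suppose now that $\max\psi\le\beta\rho(t)$ with $\lambda^{-1}\le\beta\le\lambda^{-1/3}$, and put $\delta=\sqrt\beta\,\ln\lambda$. Eqs. (A3) and (B4) give $\Pr_{t_*}(|F|>\delta)\lesssim e^{-c\ln^2\lambda}$.

By Eq. (B1), $\Pr(A_t\mid A_{t_*})$ is at least a fixed negative power of $\lambda$. The bound thus holds, with a smaller $c$, under $\Pr_u$ for all $u\in[t_*,t]$. Using the fourth moment of $F$, we obtain for large $t$ and any random variable $Y$

$$\mathbb E_u|F|\le2\delta,\qquad |\mathrm{Cov}_u(F,Y)|\le\delta\,\mathbb E_u|Y-\mathbb E_uY|+\lambda^{-10}(\mathbb E_uY^2)^{1/2}. \tag{B6}$$

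**5. Eq. (9) for $d=2$.** Here $\beta\asymp\lambda^{-4/9}$ and $\delta\asymp\lambda^{-2/9}\ln\lambda$, so the first bound in Eq. (B6) is too weak. We improve it by imposing the conditioning gradually.

By Eq. (B5), $\mathbb E_{t_*}F=O(\lambda^{-2})$. Divide $[t_*,t]$ into $O(\varepsilon^{-1}\ln\lambda)$ steps $[u,v]$ with $v=(1+\varepsilon)u$ and $\varepsilon\asymp\lambda^{-1/3}$. In one step, define $Z$ and $J$ as in part 2, with $I=(0,\varepsilon u]$. Then $\mathbb E_uZ\lesssim\varepsilon$ and

$$\mathbb E_vF-\mathbb E_uF=-\frac{\mathrm{Cov}_u(F,Z)}{1-\mathbb E_uZ}.$$

Let $q(x)=\Pr_x(H_K\le\varepsilon u)$, so that $\bar J=q(\eta_u)$ is the mean of $J$ given $\eta_u$. We split $Z=(Z-J)+\bar J+(J-\bar J)$.

(i) Eqs. (B3) and (B6) give $|\mathrm{Cov}_u(F,Z-J)|\lesssim\delta\varepsilon^2$.

(ii) The sites within $\sqrt u/\lambda$ of $K$ contribute $O(1/\lambda)$ to $\mathbb E_u\bar J$, by Eq. (B2). On the other sites $q\lesssim\ln\lambda/\lambda$, by Eqs. (2) and (A1), and the sum of $q$ over them is $\asymp\varepsilon u/\lambda$. Normalise this part of $q$ and apply the first bound of Eq. (B6) at time $u$, with $\beta\asymp\lambda^{-2/3}\ln\lambda$. This gives $\mathbb E_u|\bar J-\mathbb E_u\bar J|\lesssim\varepsilon\lambda^{-1/3}\ln^{3/2}\lambda$. Hence

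$$|\mathrm{Cov}_u(F,\bar J)|\lesssim\delta\,\varepsilon\,\lambda^{-1/3}\ln^{3/2}\lambda .$$

(iii) Let $\Phi(\eta_v)=\mathbb E[F\mid\eta_v]$. In the arrow construction, changing $\eta_v$ at one site changes $\eta_t$ only at the end of one path. So $\Phi$ changes by at most

$$\frac{\max(p_{t-v}*\psi)}{\rho(t)}\lesssim\frac{t}{\lambda\,(t-v+t\lambda^{-5/9})}=:\omega_v .$$

Given $\eta_u$, the difference $J-\bar J$ is a sum of centred indicators, one for each particle $x$, with mean absolute value at most $2q(x)$. Deleting particle $x$ changes $\eta_v$ at one site and makes it independent of that particle's walk. Therefore

$$|\mathrm{Cov}_u(F,J-\bar J)|\lesssim\omega_v\,\mathbb E_u\bar J\lesssim\varepsilon\,\omega_v .$$

Summed over all steps, (i) and (ii) give $O(\lambda^{-5/9}\ln^{7/2}\lambda)$. In (iii) the last step gives $O(\lambda^{-7/9})$. The $j$th step before it gives $O((\varepsilon+1/j)/\lambda)$, and these terms add up to $O(\ln\lambda/\lambda)$. Since $5/9>0.55$, we conclude that $\mathbb E_tF=O(\mathcal E(t))$, which is Eq. (9).

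## Appendix C

Here we prove the statements of Section II B, Case II. Fix $a\in(0,1)$, a small $\delta>0$ and a large $M$. Put

$$\lambda=\ln t,\qquad r=t^{a/2},\qquad L=r/M,\qquad t_1=r^2\lambda^3 .$$

Let $D$ and $D^*$ be the discs of radii $r$ and $4r$ about the origin. We let $t\to\infty$ first. Constants may now depend on $a$, but not on $M$.

**1. Occupation times.** Let $\ell(y)$ be the total time in $[t_1,t]$ during which $y$ is occupied. By Eq. (3), its mean is $\bar\ell\sim(1-a^2)\lambda^2/(4\pi)$.

Consider $\Pr(y\in\eta_u,\,y\in\eta_v)$ for $u<v$. If $v\ge u\lambda^5$, it equals $[1+o(1)]\rho(u)\rho(v)$, by Eq. (B5). In all cases it is $\lesssim\rho(u)[\rho(v)+p_{v-u}(0)]$. For $v\ge2u$ this follows from $\eta_v\subset\xi_{u,v}$. For $v<2u$ it follows by summing over the position at time $u$ of the particle found at time $v$.

The pairs with $v<u\lambda^5$ thus contribute $O(\bar\ell\,\lambda\ln\lambda)=o(\bar\ell^2)$ to the second moment. Hence $\ell(y)/\bar\ell\to1$ in mean square.

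**2. One particle at a time.** If $D^*$ holds two particles at some moment of $[u,u+r^2]$, then the walks of two particles of $\eta_u$ both visit $D^*$ in that period. This has probability $O((r^2\bar\rho(u))^2)$. The sum over consecutive periods after $t_1$ is $O(r^2\lambda^2/t_1)=O(1/\lambda)$.

So, with probability tending to one, $D^*$ never holds two particles after $t_1$. With probability tending to one it is also empty at times $t_1$ and $t$.

**3. Test functions.** Let $\Delta$ be the generator of the walk. The potential kernel $\mathfrak a$ is positive off the origin and satisfies [17]

$$\mathfrak a(0)=0,\qquad \Delta\mathfrak a=\mathbf 1_{\{0\}},\qquad \mathfrak a(y)=\tfrac2\pi\ln|y|+k_0+O(|y|^{-2}).$$

Choose a smooth convex function $\chi$ with $\chi(l)=0$ for $l\le0$ and $\chi(l)=l-\frac12$ for $l\ge1$. Put

$$\Gamma(y)=\chi\big(\tfrac2\pi\ln L+k_0-\mathfrak a(y)\big),\qquad \phi=\Delta\Gamma+\mathbf 1_{\{0\}} .$$

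Then $\Gamma(y)=\frac2\pi\ln^+\big(L/\max(|y|,1)\big)+O(1)$, and $\Gamma$ vanishes for $|y|\ge L+1$. By convexity and Taylor's formula, $\phi$ is a probability vector supported on $L/5\le|y|\le L+2$, with $\phi\lesssim L^{-2}$.

For distinct $x,x'\in D$, define

$$h_x(y)=1-\frac{\Gamma(y-x)}{\Gamma(0)},\qquad h_{xx'}(y)=1-\frac{\Gamma(y-x)+\Gamma(y-x')}{\Gamma(0)+\Gamma(x-x')} .$$

These vanish on $\{x\}$ and on $\{x,x'\}$ respectively, are superharmonic elsewhere, and equal one far away. So they lie in $[0,1]$. We also have

$$h_xh_{x'}\lesssim h_{xx'}. \tag{C1}$$

To see this, put $\tilde\Gamma=\Gamma(0)-\Gamma$. Then $h_{xx'}$ is comparable to $U/\Gamma(0)$, where

$$U(y)=\tilde\Gamma(y-x)+\tilde\Gamma(y-x')-\tilde\Gamma(x-x').$$

Suppose that $|y-x|\le|y-x'|$. Then $|x-x'|\le2|y-x'|$, so $U(y)\ge\tilde\Gamma(y-x)-O(1)$. In particular $U\ge1$ beyond a fixed distance from the pair. Every other site outside the pair is joined to such a site by a path of bounded length that avoids the pair. Superharmonicity then gives $U\gtrsim1$ off the pair. The two bounds together give $U(y)\gtrsim\tilde\Gamma(y-x)$, which implies Eq. (C1).

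**4. Martingales.** Put $\ell_x(u)=\int_{t_1}^u\sum_{y\in\eta_v}\phi(y-x)\,dv$. By part 1,

$$\max_{x\in D}|\ell_x(t)-\bar\ell|\lesssim L^{-2}\sum_{y\in D^*}|\ell(y)-\bar\ell|=o(\bar\ell)\quad\text{in probability.} \tag{C2}$$

Let $\sigma$ be the first time from $t_1$ on at which $D^*$ holds two particles, or some $\ell_x$ reaches $(1+\delta)\bar\ell$, or time $t$ is reached. Then $\Pr(\sigma=t)\to1$.

Let $I_x(u)$ be the indicator that $D^*$ is empty at $t_1$ and that $x$ is persistent at $u$. Define

$$Y_x(u)=I_x(u)\prod_{y\in\eta_u}h_x(y)\;\exp\int_{t_1}^u\sum_{y\in\eta_v}\frac{\phi(y-x)}{\Gamma(0)\,h_x(y)}\,dv,$$

$$W_{xx'}(u)=I_x(u)I_{x'}(u)\prod_{y\in\eta_u}h_{xx'}(y)\;\exp\frac{\ell_x(u)+\ell_{x'}(u)}{\Gamma(0)+\Gamma(x-x')} .$$

Before $\sigma$, a particle that affects these expressions is alone in $D^*$ and moves freely. Off $x$ we have $\Delta h_x=-\phi(\cdot-x)/\Gamma(0)$. So $Y_x$, stopped at $\sigma$, is a bounded martingale. The same computation, with $h_{xx'}\le1$, shows that the stopped $W_{xx'}$ is a supermartingale.

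On the support of $\phi(\cdot-x)$ we have $h_x=1-O(1/\lambda)$. Up to time $\sigma$, the exponent in $Y_x$ is therefore $\ell_x/\Gamma(0)+O(1)$.

Let $\Sigma=\sum_{x\in D}Y_x(\sigma)$. By Eq. (B2), $\mathbb EY_x(t_1)=P(t_1)[1-O(\lambda^{-2})]$, so

$$\mathbb E\Sigma\sim|D|\,P(t_1)=t^{a/2+o(1)}. \tag{C3}$$

Since $\Gamma(0)\sim a\lambda/\pi$, part 2 and Eq. (C2) show that, with probability tending to one,

$$\Sigma=N(r,t)\;t^{(1-a^2)/(4a)+o(1)}. \tag{C4}$$

Markov's inequality now gives $N\le t^{(3a^2-1)/(4a)+\delta}$ with probability tending to one. This proves the upper bound in Eq. (13). For $a<1/\sqrt3$ and small $\delta$, it forces $N=0$.

**5. The second moment.** Let $a>1/\sqrt3$, and take $\delta$ so small that

$$\mu=(1+2\delta)\,\frac{1-a^2}{4a^2}<\frac12 .$$

Fix $\gamma\in(\mu+\frac12,1)$. All the $Y$'s below are evaluated at $\sigma$.

If $|x-x'|>3L$, then $Y_x$ and $Y_{x'}$ never jump together, so their product is a martingale. Here $\ln(t_1/|x-x'|^2)=O(\ln\lambda)$, and Eq. (16) gives

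$$\mathbb EY_xY_{x'}\le P_{\{x,x'\}}(t_1)=[1+o(1)]\,P(t_1)^2 .$$

If $0<|x-x'|\le3L$, put $\lambda'=\ln(9L^2)$, $\nu=\ln(9L^2/|x-x'|^2)$ and $\beta=\nu/\lambda'\in[0,1]$. Eq. (C1) and the definition of $\sigma$ give

$$Y_xY_{x'}\lesssim W_{xx'}(\sigma)\exp\!\left[\frac{2(1+\delta)\bar\ell}{\Gamma(0)}\cdot\frac{\Gamma(x-x')}{\Gamma(0)+\Gamma(x-x')}\right]\lesssim W_{xx'}(\sigma)\,e^{2\mu\nu/(1+\beta)} .$$

By Eq. (16) and $\Psi(\beta)\le\beta^2/2$,

$$\mathbb EW_{xx'}(\sigma)\le P_{\{x,x'\}}(t_1)\lesssim P(t_1)^2\,e^{\nu[\beta/2+o(1)]}.$$

The function $2\mu/(1+\beta)+\beta/2$ is convex, so on $[0,1]$ it is at most $\max(2\mu,\mu+\frac12)<\gamma$. Hence

$$\mathbb EY_xY_{x'}\lesssim P(t_1)^2\left(\frac{3L}{|x-x'|}\right)^{2\gamma}.$$

Since $\gamma<1$, the sum over these $x'$ is $O(L^2P(t_1)^2)$.

On the diagonal, $\mathbb EY_x^2\lesssim e^{\mu\lambda'}P(t_1)$. This is $o(L^2P(t_1)^2)$, because $P(t_1)=e^{-[1/2+o(1)]\lambda'}$.

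Adding the three contributions gives

$$\mathrm{Var}\,\Sigma\le\big[O(M^{-2})+o(1)\big](\mathbb E\Sigma)^2 .$$

So $\Sigma\ge\frac12\mathbb E\Sigma$ with probability at least $1-O(M^{-2})-o(1)$. The count $N(r,t)$ does not depend on $M$, which is arbitrary. Eqs. (C3) and (C4) therefore give the lower bound in Eq. (13).
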